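# The one-dimensional Bose-Hubbard model: strong-coupling expansions at arbitrary filling and distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-order perturbative expansions for the Mott phase of the Bose-Hubbard chain are known for fillings $n\le3$ and distances $r\le8$. We derive expansions that hold for every $n$ and $r$. We obtain the first two terms of the two-point correlation function in closed form and resum them with an error bound uniform in $n$ and $r$. This yields the large-distance asymptotics and the correlation length. We express the leading coefficient of the connected density-density correlation through a transfer operator, and prove that it is negative and of exact order $(\sqrt n+\sqrt{n+1})^{4r}/r^2$. We also give the energy and the on-site variance through eighth order at arbitrary filling.

## I. Introduction

Bosons in a one-dimensional optical lattice are commonly described by

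$$\hat H=-J\sum_i(\hat a_{i+1}^\dagger\hat a_i+{\rm h.c.})+\frac12\sum_i\hat n_i(\hat n_i-1).\tag1$$

At integer filling $n$ and small $J$, the ground state is a Mott insulator. We study its energy per site $E$, its on-site variance, and the correlations $C(r)=\langle\hat a_0^\dagger\hat a_r\rangle$ and $D(r)=\langle\hat n_0\hat n_r\rangle$.

Damski and Zakrzewski [1,2] expanded these quantities by computer, up to $J^{16}$ for $n=1$ and up to $J^{12}$ for $n=2,3$. Their correlations reach $r=8$ at most. By comparison with numerics, they found that the series for $C(r)$ fails earlier as $r$ grows.

At arbitrary filling, the published series known to us stop at $J^4$ for $E$ and $D(r)$ [3], and at $J^3$ for $C(r)$ [3,4]. The latter is still the form used in experimental work [5]. Longer series exist for the phase boundaries at arbitrary filling [6] and for $\sum_rC(r)$ at $n=1$ [7].

We go beyond these results in four ways. First, we find the coefficient of $J^{r+2}$ in $C(r)$ for all $n$ and $r$. Second, we prove a resummed formula that controls $C(r)$ at all distances simultaneously. Third, we determine the sign and the large-$r$ size of the leading term of $D(r)-n^2$. Fourth, we extend the arbitrary-filling energy from $J^4$ to $J^8$. Only the fourth result takes computed coefficients from Ref. [2] as input.

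Several ingredients are borrowed. The leading term of $C(r)$ is the direct-path term of Ref. [4], also present in the random phase approximation [8]. Convergence of such expansions is known in general settings [9–11], and we adapt the method of Refs. [9,10] to get bounds uniform in $n$. The decomposition into irreducible blocks is the standard Ornstein-Zernike device [12]. A similar $r^{-2}$ prefactor was proved for even correlations of the planar Ising model in Ref. [13].

Section II collects general identities. Sections III, IV and V treat the energy, $C(r)$ and $D(r)$, respectively, and Sec. VI is a summary. The longer proofs are in Appendices A–D.

## II. Ground state identities and bounds

Throughout, we write

$$a=a_+=n+1,\qquad b=a_-=n,\qquad x=ab,\qquad \lambda=(\sqrt a+\sqrt b)^2 .$$

Let $\hat q_i=\hat n_i-n$ be the charge of site $i$. We take an open chain and give each bond $j=(j-1,j)$ its own coupling. Up to a function of the total atom number, the Hamiltonian is

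$$\hat H=\hat H_0-\sum_jJ_j\hat V_j,\qquad \hat H_0=\frac12\sum_i\hat q_i^2,\qquad \hat V_j=\hat a_j^\dagger\hat a_{j-1}+{\rm h.c.}$$

We use the imaginary-time Green function

$$G_{il}(w)=\int dt\,e^{wt}\langle\mathcal T\hat a_l(t)\hat a_i^\dagger(0)\rangle,\qquad |{\rm Re}\,w|\le\tfrac14 .$$

For an isolated site, the time-ordered average is $\tilde g(t)=ae^{-t/2}$ for $t>0$ and $\tilde g(t)=be^{t/2}$ for $t<0$. Its transform is

$$g(w)=\frac ap+\frac bh,\qquad p=\tfrac12-w,\qquad h=\tfrac12+w .$$

On $(-\frac12,\frac12)$, $g$ has its minimum $\lambda$ at $w_*=-1/(2\lambda)$. There, $p_*=\sqrt{a/\lambda}$ and $h_*=\sqrt{b/\lambda}$.

We need three facts.

(i) Reversing the sign of all $\hat a_i$ to the right of bond $j$ reverses $J_j$. Hence, for $i\le l$, $G_{il}$ is odd in $J_j$ if $i<j\le l$, and even otherwise. Density correlations are even in every $J_j$.

(ii) At $J_j=0$ the chain splits in two. First-order perturbation theory and atom number conservation give

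$$\left.\frac{\partial G_{il}}{\partial J_j}\right|_{J_j=0}=G_{i,j-1}\,G_{j,l}\qquad(i<j\le l),\tag2$$

where each factor is evaluated in its own piece.

(iii) There is a constant $c_0>0$ such that the correlations are analytic for complex $|J_j|\le J_0=c_0/(n+1)$, with

$$|\langle\hat a_i^\dagger\hat a_l\rangle|\le K\lambda,\qquad |\langle\hat q_i\rangle|,\ |\langle\hat q_i\hat q_l\rangle|\le K,\qquad |G_{il}(w)|\le K\lambda(1+|w|)^{-3/4}.\tag3$$

This is proved in Appendix A. Here $c_0$ and the generic constant $K$ are independent of $n$ and of the chain length.

By (ii), each Taylor coefficient involves only bonds connected to the observed sites. By (iii), the thermodynamic limit therefore exists and equals the sum of its series.

## III. Ground state energy and variance

Write $E=\frac12n(n-1)+\sum_me_mJ^m$. For every filling,

$$\begin{aligned}
e_2&=-2x,\qquad e_4=\frac{x(5x+2)}6,\qquad e_6=\frac{2x(1181x^2+1168x+80)}{945},\\
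e_8&=\frac{x\,(10299915515x^3-132084993916x^2-47473525228x-1469386000)}{17336592000}.
\end{aligned}\tag4$$

The Feynman-Hellmann theorem then gives $C(1)=-\frac12\,dE/dJ$ through $J^7$, and the variance $\sum_m2(1-m)e_mJ^m$ through $J^8$.

To derive (4), take a ring with more than $m$ sites. Rescale the Fock states so that creation has matrix element $1$ and annihilation at charge $q$ has matrix element $n+q$. Each Rayleigh-Schrödinger term is then a product of $m$ such factors, taken along closed sequences of hops, divided by energies independent of $n$. We may allow all integer charges, because sequences reaching $q<-n$ have zero amplitude. Thus $e_m$ is a polynomial in $n$ of degree at most $m$, and it vanishes at $n=0$.

In a closed sequence, each round trip of a site between charges $q-1$ and $q$ contributes $n+q$. Reversing all charges preserves the energies and turns this factor into $n+1-q$. The substitution $n\to-1-n$ turns it further into $-(n+q)$. Since only even $m$ occur, $e_m$ is invariant under this substitution. It is therefore a polynomial in $x$ of degree at most $m/2$, with no constant term.

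The values at $n=1,2,3$ from Ref. [2] now fix $e_2$, $e_4$ and $e_6$. For $e_8$ we also need the slope at $x=0$.

In a term linear in $n$, only the first hop removes an atom from a neutral site, which we take as the origin. Subtraction terms are $O(n^2)$. An intermediate state consists of $k$ extra atoms and a charge $-k$ at the origin. Its energy is $\varepsilon=\frac12(k^2+\sum_{i\ne0}q_i^2)$. A further hop has factor $-k$ if it leaves the origin and $q_i$ if it leaves a site $i\neq0$.

Let $\phi_m$ be the sum over $m$-hop sequences that lead to a given state without revisiting the Mott state. Each sequence is weighted by its factors, omitting the first, and divided by its $m$ energies. Reversing a sequence multiplies its amplitude by $W=(-1)^{k-1}\prod_{i\ne0}q_i!/(k-1)!$. Hence

$$\left.\frac{de_{2m}}{dx}\right|_{x=0}=-\sum_{\rm states}W\varepsilon\,\phi_m^2 .$$

Each row below follows from the previous one by a single hop. States are labelled by the positions of the extra atoms, with $\bar1=-1$ and $\bar2=-2$. Distinct mirror images have equal values and must be included in the sum.

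| $m$ | state: $\phi_m$ |
|---|---|
| 1 | $1{:}\ 1$ |
| 2 | $2{:}\ 1$; $\ 11{:}\ -\frac14$; $\ \bar11{:}\ -\frac23$ |
| 3 | $1{:}\ -\frac16$; $\ 3{:}\ 1$; $\ 12{:}\ -\frac12$; $\ \bar12{:}\ -\frac59$; $\ 111{:}\ \frac1{18}$; $\ \bar111{:}\ \frac{11}{42}$ |
| 4 | $2{:}\ -\frac29$; $\ 4{:}\ 1$; $\ 11{:}\ \frac1{42}$; $\ \bar11{:}\ \frac{17}{189}$; $\ 22{:}\ -\frac18$; $\ \bar22{:}\ -\frac{10}{27}$; $\ 13{:}\ -\frac12$; $\ \bar13{:}\ -\frac{14}{27}$; $\ 112{:}\ \frac16$; $\ \bar112{:}\ \frac{83}{189}$; $\ \bar211{:}\ \frac{173}{882}$; $\ 1111{:}\ -\frac1{96}$; $\ \bar1111{:}\ -\frac{20}{273}$; $\ \bar1\bar111{:}\ -\frac{11}{84}$ |

The four slopes are $-2$, $\frac13$, $\frac{32}{189}$ and $-\frac{734693}{8668296}$. The first three agree with the polynomials already fixed by Ref. [2]. The fourth completes the interpolation of $e_8$.

## IV. Two-point correlations

For all $n,r\ge1$, we have $C(r)=c_rJ^r+c_r'J^{r+2}+O(J^{r+4})$, where

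$$c_r=\int\frac{dw}{2\pi i}\,g^{r+1},\qquad c_r'=\int\frac{dw}{2\pi i}\left(r\gamma g^{r-1}+2\beta g^r\right).\tag5$$

The integrals run along the imaginary axis. We have set $\beta=\beta_+(p)+\beta_-(h)$ and $\gamma=\gamma_+(p)+\gamma_-(h)$, with

$$\begin{aligned}
\beta_\pm(p)&=a_\pm\left[\frac{a_\pm^2}{p^3}+\frac{a_\mp^2-2x}{p}+\frac{y_\pm(p+1)^2}{p^2(p+2)}\right],\qquad y_+=n(n+2),\quad y_-=n^2-1,\\
\gamma_\pm(p)&=\frac{a_\pm^4}{p^4}-\frac{x^2}{p^3}-x(7x+2)\left(\frac1{2p^2}+\frac1p\right).
\end{aligned}\tag6$$

Indeed, by (i), each of the $r$ bonds between the two sites enters with an odd power. At order $J^r$ all of them are linear, and (2) gives $g^{r+1}$. At order $J^{r+2}$, either one of them is cubic or one of the two adjacent outer bonds is quadratic. In both cases (2) isolates a two-site chain. Its Green functions, computed in Appendix B, are

$$G_{11}=g+J^2\beta+O(J^4),\qquad G_{12}=Jg^2+J^3\gamma+O(J^5).$$

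This proves (5).

Taking residues makes the result explicit. Let $u_\pm=(a_\mp\pm z)/(1-z)$, and let $[z^k]$ denote a Taylor coefficient. Then $c_1'=-x(5x+2)/3$, and

$$\begin{aligned}
c_r&=\sum_{k=1}^{r+1}\binom{r+1}{k}\binom{r+k-1}{r}n^k,\\
c_r'&=\sum_\pm[z^{r-1}]\left\{rz\,\gamma_\pm(1-z)\,u_\pm^{r-1}+2\beta_\pm(1-z)\,u_\pm^r\right\}\qquad(r\ge2).
\end{aligned}\tag7$$

For example, (7) gives $c_2'=-\frac{320}3,-\frac{4520}3,-\frac{24920}3$ for $n=1,2,3$, and $c_7'=-\frac{1522020908}{729}$ for $n=1$. These agree with Ref. [2].

Beyond the tables of that paper, we find for $n=1$

$$c_8'=-\frac{29162962400}{2187},\qquad c_9=2060980,\qquad c_{10}=11414898 .$$

Combined with those tables, these values make the $J^9$ and $J^{10}$ coefficients of $4\sum_{r\ge1}C(r)$ equal to $1329678$ and $22598877209/4374$. Both match Table III of Ref. [7], apart from an apparent misprint there of the denominator as $4375$.

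Equation (7) also completes the quasi-momentum distributions of Ref. [2] through $J^{10}$, $J^9$ and $J^8$ for $n=1,2,3$. This is two orders higher in each case.

These coefficients control $C(r)$ uniformly in the distance. We prove in Appendix C that there is an absolute constant $\delta>0$ such that, **for all $n,r\ge1$ and $0<nJ<\delta$,**

$$C(r)=c_rJ^r\exp\left[\frac{c_r'}{c_r}J^2+O(rn^4J^4)\right],\tag8$$

with an absolute implied constant. In the same range of $J$, as $r\to\infty$,

$$C(r)=\frac{Z\,e^{-r/\xi}}{\sqrt r}\left[1+O(1/r)\right],\qquad Z=Z(n,J)>0,\tag9$$

$$\frac1\xi=-\ln(\lambda J)+\left[(2n+1)\sqrt x+\frac x2\right]J^2+O(n^4J^4).\tag{10}$$

The series following the logarithm converges. At unit filling,

$$\xi^{-1}=-\ln[(3+2\sqrt2)J]+(1+3\sqrt2)J^2+O(J^4).$$

These formulas show why a truncated series fails earlier at larger $r$. The ratio $c_r'/c_r$ grows linearly with $r$, so truncation requires $rn^2J^2\ll1$. The form (8) needs only $rn^4J^4\ll1$.

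## V. Density-density correlations

By (i) and (ii), the connected correlation is even in each inner $J_j$ and vanishes if any of them is zero. Hence

$$D(r)-n^2=d_rJ^{2r}+O(J^{2r+2}),$$

and $d_r$ can be computed on the chain $0,\dots,r$. Our result is that **for every $n\ge1$ there is $K_n<\infty$ such that**

$$\frac1{K_n}\frac{\lambda^{2r}}{r^2}\le-d_r\le K_n\frac{\lambda^{2r}}{r^2}\qquad\text{for all }r\ge1.\tag{11}$$

In particular, the densities at any given distance are anticorrelated once $J$ is small enough. A Gaussian factorization, $D(r)-n^2=C(r)^2$, would give the opposite sign and the prefactor $1/r$.

We first derive an exact expression for $d_r$. Let $|0\rangle$ be the Mott state. Expand

$$\langle0|e^{-T\hat H}e^{\epsilon\hat q_0+\epsilon'\hat q_r}e^{-T\hat H}|0\rangle$$

in hops, dropping all terms that contain some $J_j^4$. A bond is then either idle or carries one hop in each direction, at times $s<t$. During $I=(s,t)$ it displaces an atom to the right ($\sigma=+$) or to the left ($\sigma=-$). In isolation its weight is $J_j^2xe^{-|I|}$.

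Adjacent bonds interact only through their common site, and only if the overlap $o=|I\cap I'|$ is positive. The energy of that site supplies a factor $e^{\sigma\sigma'o}$, and its matrix elements change. Subtract from the site weight its value for disjoint intervals, and multiply by $\sigma\sigma'$. The result vanishes for $o=0$, and for $o>0$ it is

$$\begin{aligned}
M_{++}(I,I')&=M_{--}(I',I)=Ae^{o}-ab,\\
M_{+-}&=a^2-a(n+2)e^{-o},\\
M_{-+}&=b^2-b(n-1)e^{-o}.
\end{aligned}\tag{12}$$

Here $A=a^2$ if $I'\subset I$, $A=b^2$ if $I\subset I'$, and $A=ab$ otherwise.

Runs of bonds joined by these corrections have independent weights. Since $J_j^4$ is dropped, the sum over runs exponentiates. In the logarithm, the term in $\prod_jJ_j^2$ is the single run covering the whole chain. Differentiating in $\epsilon,\epsilon'$ at zero inserts the end charges $-\sigma_1$ and $\sigma_r$, whose product is $-\prod_j\sigma_j\sigma_{j+1}$. Letting $T\to\infty$, we obtain

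$$-d_r=\sum_{\sigma_1,\dots,\sigma_r}a_{-\sigma_1}a_{\sigma_r}\int\prod_{j=1}^re^{-|I_j|}ds_j\,dt_j\ \mathbf 1[0\in I_1]\,\mathbf 1[0\in I_r]\prod_{j=1}^{r-1}M_{\sigma_j\sigma_{j+1}}(I_j,I_{j+1}).\tag{13}$$

Thus all distances are generated by iterating one integral operator. Elementary integration gives $d_1=-2x$ and $d_2=-2x(32x+11)/9$. For $n=1$ it gives $d_3=-13064/27$. These values agree with Ref. [2].

The kernel (12) changes sign, so (11) does not follow by inspection. We prove it in Appendix D. The law is already visible in Ref. [2]: for $n=1$ and $1\le r\le8$, the tabulated values of $-d_rr^2/\lambda^{2r}$ lie between $0.109$ and $0.118$.

## VI. Summary

We have extended the leading terms of the correlation expansions of Ref. [2] to all fillings and distances, and the energy and variance through eighth order to all fillings. For $C(r)$ we have proved an error bound uniform in $n$ and $r$, and obtained the correlation length. For $D(r)$ we have established the sign of the leading term and its $r^{-2}$ prefactor.

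At small $r$ and $n\le3$, the series of Ref. [2] remain longer than ours. We have not evaluated $\delta$, so we make no claim near the critical point. Finally, (11) concerns the leading coefficient, and its analogue at fixed $J$ is not proved here.

## Appendix A: Uniform bounds

Label Fock states by their charges $q$, and put $\varepsilon(q)=\frac12\sum_iq_i^2$. Let $\|\cdot\|_1$ be the $\ell^1$ norm in this basis. The operators $S_q=\bigotimes_{i:q_i\ne0}|q_i\rangle\langle0|$ commute, and a product of two with intersecting supports vanishes. We seek the ground state as $e^T|0\rangle$, where

$$T=\sum_{q\ne0,\ \sum_iq_i=0}t_qS_q,\qquad \|T\|=\max_i\sum_{q:\,q_i\ne0}\varepsilon(q)|t_q|\le1 .$$

A tilde on an operator denotes $\tilde O=e^{-T}\hat Oe^T$.

The weight $\omega_j(q)=1+|q_{j-1}|+|q_j|$ is submultiplicative, and $\|\hat V_j|q\rangle\|_1\le2(n+1)\omega_j(q)$. Only the part of $T$ touching bond $j$ fails to commute with $\hat V_j$. This part has norm at most $8$ in the $\omega_j$-weighted $\ell^1$ norm. Hence $\|\tilde V_j|q\rangle\|_1\le K\lambda\omega_j(q)$.

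The sum of $\omega_j(q)$ over the bonds touching the support of $q$ is at most $8\varepsilon(q)$. The other $\tilde V_j$ commute with $S_q$. Therefore

$$\sum_j\big\|[\tilde V_j,S_q]|0\rangle\big\|_1\le K\lambda\,\varepsilon(q).\tag{A1}$$

The eigenvalue equation reads

$$t_q=\varepsilon(q)^{-1}\langle q|\textstyle\sum_jJ_j\tilde V_j|0\rangle .$$

To bound its right-hand side, fix a site $i$ and write $T=T'+T''$, where $T''$ contains the terms with $q_i\neq0$. The two bonds containing $i$ contribute at most $K\lambda J_0$. For any other bond, $\tilde V_j=\tilde V_j'+[\tilde V_j',T'']$, where $\tilde V_j'$ is built with $T'$. Only the commutator excites site $i$, so by (A1) these bonds also contribute at most $K\lambda J_0$ in total.

The equation thus defines a holomorphic map of the unit ball into the ball of radius $K\lambda J_0$. For small $c_0$, Cauchy's estimate makes it a contraction on the ball of radius $\frac12$. Its fixed point is analytic in the couplings.

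Let $\mathcal H$ be $\tilde H$ minus the corresponding eigenvalue, so that $\mathcal H|0\rangle=0$. For $q\ne0$ of any total charge, $\mathcal H|q\rangle=[\mathcal H,S_q]|0\rangle$. By (A1), for small $c_0$,

$$\|(\mathcal H-\hat H_0)|q\rangle\|_1\le\varepsilon(q)/4 .$$

Since $\varepsilon\ge\frac12$, a Neumann series gives, with $|0\rangle$ projected out,

$$(\mathcal H-w)^{-1}=(\hat H_0-w)^{-1}B(w),\qquad \|B(w)\|_1\le2,\qquad {\rm Re}\,w\le\tfrac14 .$$

For real couplings we have therefore found the unique ground state over all atom numbers. The same series shows that the left null vector $\langle\Lambda|$, normalized by $\langle\Lambda|0\rangle=1$, has components of modulus at most $1$.

Expectation values equal $\langle\Lambda|\tilde O|0\rangle$. The argument used for $\tilde V_j$ bounds them as in (3); for $\hat q_i\hat q_l$ one uses the weight $(1+|q_i|)(1+|q_l|)$. Finally,

$$G_{il}=\langle\Lambda|\tilde a_l(\mathcal H-w)^{-1}\tilde a_i^\dagger|0\rangle+\langle\Lambda|\tilde a_i^\dagger(\mathcal H+w)^{-1}\tilde a_l|0\rangle .$$

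With the weight $(1+|q_i|)^{1/2}$, the vectors $\tilde a_i|q\rangle$ and $\tilde a_i^\dagger|q\rangle$ have norm at most $K\sqrt\lambda\,(1+\varepsilon(q))^{1/4}$. The last bound in (3) follows from $\varepsilon^{1/4}/|\varepsilon\mp w|\le K(1+|w|)^{-3/4}$.

## Appendix B: Two sites

The Green function of $(\hat a_1+\hat a_2)/\sqrt2$ is $G_{11}+G_{12}$, and by (i) these are its even and odd parts in $J$. Let $|q_1,q_2\rangle$ denote normalized symmetric states. The ground state has energy $E_0=-2xJ^2+O(J^4)$. To the accuracy needed, it is

$$\mathcal N\Big[|0,0\rangle+J\sqrt{2x}\big(1-\tfrac{7x+2}4J^2\big)|1,-1\rangle+\tfrac{J^2}4\sqrt{2x(x-2)}\,|2,-2\rangle\Big],\qquad\mathcal N^2=1-2xJ^2 .$$

Adding an atom gives $\mathcal N(v_0|1,0\rangle+v_1|2,-1\rangle+\dots)$, where

$$v_0=\sqrt a\,\big[1+bJ-\tfrac{b(7x+2)}4J^3\big],\qquad v_1=J\sqrt{ay_+}\,\big[1+\tfrac{n-1}4J\big].$$

The omitted states first contribute at order $J^4$. On the two retained states, $\hat H-E_0-w$ has diagonal entries $p-aJ+2xJ^2$ and $p+2+O(J^2)$, and off-diagonal entry $-J\sqrt{y_+}$. The particle part of the Green function is therefore

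$$\mathcal N^2\left[\frac{\big(v_0+J\sqrt{y_+}\,v_1/(p+2)\big)^2}{p-aJ+2xJ^2-J^2y_+/(p+2)}+\frac{v_1^2}{p+2}\right]+O(J^4).$$

Its $J^2$ coefficient is $\beta_+(p)$. Its $J^3$ coefficient is

$$a\left[\frac{a^3}{p^4}-\frac{2ax}{p^3}-\frac{x(2a+3b)}{p^2}-\frac{b(15x+2)}{2p}+y_+\frac{p+1}{p+2}\,\frac{4a+4bp+(n-1)p^2}{2p^3}\right].$$

The last numerator equals $(p+2)[2a+(n-1)p]$, which reduces the expression to $\gamma_+(p)$. The hole part is the same calculation with $a\leftrightarrow b$, $n+2\leftrightarrow n-1$ and $p\to h$.

## Appendix C: Large distances

Let $J$ be complex, with $\eta=|J|/J_0$ small. Note that $\lambda|J|$ is comparable to $\eta$. On each of the $r$ inner bonds, split the dependence on $J_j$ into its linear part and a remainder. By (2), the linear bonds cut the chain into blocks.

Let $\Sigma_s(w)$ be the contribution of an interior block with $s$ remainder bonds. Let $\Gamma_s(w)$ be that of an end block, including the outer half-chain. Let $B_r$ be the equal-time term with no linear bond. Remainders contain only the powers $3,5,\dots$, so (3) and Cauchy's estimate give

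$$|\Sigma_s|,\ |\Gamma_s|\le K\lambda(2\eta^3)^s(1+|w|)^{-3/4},\qquad |B_r|\le K\lambda(2\eta^3)^r .$$

Put $\Sigma=\sum_s\Sigma_s(z/\lambda J)^s$, and define $\Gamma$ likewise. Both are analytic in $J^2$ for $|z|\le2$. Summing over the positions of the linear bonds yields

$$\frac{C(r)-B_r}{(\lambda J)^r}=\int\frac{dw}{2\pi i}\,[z^r]\frac{z\Gamma^2/\lambda}{1-z\Sigma/\lambda},\tag{C1}$$

where

$$\frac\Sigma\lambda=\frac g\lambda+\frac{zJ^2\gamma}{\lambda^2}+O(\eta^4),\qquad \frac\Gamma\lambda=\frac g\lambda+O(\eta^2).$$

All estimates below are uniform in $n$, because $g/\lambda=p_*^2/p+h_*^2/h$ with $p_*\in[0.5,0.6]$. On the line ${\rm Re}\,w=w_*$, the function $|g|/\lambda$ has a unique, nondegenerate maximum $1$ at $w_*$ and vanishes at infinity.

Fix a small disc $U$ around $w_*$. For $w\in U$, Rouché's theorem gives exactly one zero $z=1/\mu(w)$ of the denominator in $|z|\le2$, with

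$$\mu=\frac g\lambda+\frac{J^2\gamma}{\lambda g}+O(\eta^4).$$

The integrand of (C1) is then $[g+O(\lambda\eta^2)]\mu^r+O(\lambda2^{-r})$. The bracket is analytic and independent of $r$.

The function $\mu$ has a unique critical point $w_J=w_*+O(\eta^2)$ in $U$. Move the contour to the vertical line through $w_J$. Outside $U$, we have $|\Sigma/\lambda|\le1-2\delta'$ on this line, for a fixed $\delta'>0$. Since $\Gamma^2$ is integrable, that part of the contour contributes $O(\lambda(1-\delta')^r)$. The term $B_r/(\lambda J)^r$ is also exponentially small. Laplace's method in $U$ gives

$$\frac{C(r)}{(\lambda J)^r}=\frac{\lambda\mathcal Z(J)}{\sqrt r}\,\mu(w_J)^r\,[1+O(1/r)],\tag{C2}$$

with $\mathcal Z$ bounded away from zero and infinity. For real $J$ this is (9), with $e^{-1/\xi}=\lambda J\mu(w_J)$. Moreover,

$$\mu(w_J)=1+J^2\gamma(w_*)/\lambda^2+O(\eta^4).$$

Insert $a=\lambda p_*^2$, $b=\lambda h_*^2$ and $\lambda^{-2}=1-4p_*h_*$ into (6). This gives $\gamma(w_*)/\lambda^2=\frac32x-\lambda\sqrt x$, and (10) follows.

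Finally, $F_r=C(r)/(c_rJ^r)$ is analytic in $J^2$, with $F_r(0)=1$. For $r$ above an absolute threshold, (C2) shows that $F_r\neq0$ and $|\ln F_r|\le Kr$ on a fixed disc $\eta\le\eta_1$. For the remaining $r$, the same follows from (3) after decreasing $\eta_1$. Cauchy's estimate for the Taylor remainder of $\ln F_r$ proves (8).

## Appendix D: Sign and size of $d_r$

In this appendix $K$ may depend on $n$. We use the local limit theorem [14]: for independent, identically distributed variables with bounded density, mean zero and finite variance, the density of the normalized sum converges uniformly to a Gaussian.

### 1. Two random walks

Let $u$ and $v$ be the times of the right and left hops on a bond, and put $\ell=v-u=\sigma|I|$. Passing to the next bond, write $u'=u+X$ and $v'=v-Y$.

For overlapping intervals, $\tilde g(X)\tilde g(Y)e^{(|I|+|I'|)/2}$ equals the positive term in the relevant line of (12). The negative term is at most twice as large, because $a\le2b$ and $n+2\le2a$. Hence

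$$|M|\,e^{-(|I|+|I'|)/2}\le\tilde g(X)\tilde g(Y)=\lambda^2P(X)P(Y)\,e^{w_*(\ell'-\ell)}.\tag{D1}$$

Here $P(X)=p_*^2e^{-p_*X}$ for $X>0$ and $P(X)=h_*^2e^{h_*X}$ for $X<0$. This is a probability density with mean zero.

Call a step *good* if the two intervals overlap. The last factor in (D1) telescopes. Thus (13) is bounded by $K\lambda^{2r}$ times the weight of walks with $r-1$ good steps, starting and ending on intervals that contain $0$. The end weights are $\rho(\ell_1)$ and $\rho(-\ell_r)$, where $\rho(\ell)=e^{-|\ell|/2-w_*\ell}$. In particular, (13) converges absolutely.

### 2. Upper bound

Let $\mathcal S_m(\ell)$ be the probability that $m$ steps starting from $\ell$ are all good. For a walk started at $\ell=0$, consider the events "step $k$ is not good and the next $m$ steps are good", for $k=2,\dots,m$. These events are disjoint.

Before step $k$, the density of $\ell$ on $[-1,1]$ is at least $1/(K\sqrt k)$. From there, a step with $X\in[3,4]$ and $\ell'\in[-1,1]$ is not good, and it reaches each such $\ell'$ with density at least $1/K$. Summing over $k$ gives

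$$\int_{-1}^1\mathcal S_m\,d\ell\le K/\sqrt m .$$

Now start from an interval of length at most $1$ containing $0$. A step to any interval containing $0$ is good and has density at least $\rho(\ell)/K$. Averaging over the starting interval, we get

$$\int_{0\in I}\rho(\ell)\,\mathcal S_m(\ell)\,du\,dv\le K/\sqrt m .$$

The reversed walk, with $u$ and $v$ exchanged, has the same law. The same bound therefore holds at the other end.

For $r\ge7$, keep the conditions only on the first and last $m=\lfloor(r-1)/3\rfloor$ steps. The two-dimensional transition density of the remaining steps is at most $K/m$. Multiplying the three factors gives $|d_r|\le K\lambda^{2r}/r^2$.

### 3. Sign

Fix all $\sigma_j$ and $s_j$ in (13). We show that the integral over the $t_j$ is nonnegative.

Call a function of $t$ *admissible* if it is nonnegative and nondecreasing. Such a function is a positive mixture of step functions $\mathbf 1[t>\tau]$. Both end factors in (13) are admissible. For two adjacent bonds, put $S=\max(s,s')$ and $\bar\tau=\max(\tau,S)$. Let $\alpha=a$ if $s<s'$ and $\alpha=b$ otherwise.

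(a) *The kernel $M_{++}$ preserves admissibility from left to right.* We have $A=\alpha a$ for $t>t'$ and $A=\alpha b$ for $t<t'$. Therefore

$$\int_\tau^\infty e^{-t}M_{++}\,dt=\begin{cases}0,&t'<S,\\ e^{-\bar\tau}(\alpha ae^{t'-S}-ab),&S<t'<\bar\tau,\\ e^{-S}\left[\alpha b(t'-\bar\tau)+\alpha a\right]-abe^{-\bar\tau},&t'>\bar\tau.\end{cases}\tag{D2}$$

This is admissible because $\alpha\ge b$. By (12), $M_{--}$ preserves admissibility from right to left.

(b) *The kernel $M_{+-}$ pairs two admissible functions to a nonnegative number.* It suffices to take step functions. Under the weight $e^{-t-t'}$, the excesses of $t,t'$ over their lower limits $\bar\tau,\bar\tau'$ are independent exponential variables of mean $1$. The overlap is at least the smaller excess, so $e^{-o}$ has mean at most $\frac23$. The claim follows from

$$a-\tfrac23(n+2)=\tfrac13(n-1)\ge0 .$$

(c) *The kernel $M_{-+}$ is a positive mixture of products* $\mathbf 1[t>\tau]\,\mathbf 1[t'>\tau]$. Indeed, it is a nonnegative, nondecreasing function of $\min(t,t')$.

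Use (c) to cut the chain at every junction $(-,+)$. Each piece has signs $+\cdots+-\cdots-$ and an admissible function at each end. Propagate these functions inward by (a) and join them by (b). If a piece contains only one sign, (a) suffices. Every sign sequence in (13) thus contributes a nonnegative amount.

### 4. Lower bound

Keep only the sequence with all $\sigma_j=+$. At each bond, write (D2) as a mixture of step functions with thresholds $\tau'$. Discard the nonnegative jump at $t'=S$ and all terms with $\tau<S$.

The remaining derivative of (D2), multiplied by $e^s$, equals $Ae^{o-|I|}$, evaluated for $I=(s,\tau)$ and $I'=(s',\tau')$. The subtraction $-ab$ has disappeared. This kernel equals $\lambda^2P(X)P(Y)e^{h_*(\ell'-\ell)}$, where $s'=s+X$ and $\tau'=\tau-Y$. It is restricted only by

$$o=\ell-X^+-Y^+>0,\qquad X^\pm=\max(\pm X,0).\tag{D3}$$

The walk starts from $s_1<0$, $\tau_1=0$. After one step, its weight on $\{0\in I_2\}$ is at least

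$$\int_{s_1<s_2}e^{h_*s_1}P(s_2-s_1)P(-\tau_2)\,ds_1=p_*^2h_*^2\,e^{-h_*\ell_2}.$$

The last integration over $t_r$ gives at least $a\,\mathbf 1[0\in I_r]e^{-\ell_r}$. Hence, for $r\ge2$, we have $-d_r\ge\lambda^{2r}\Pi_{r-2}/K$, where

$$\Pi_m=\int_{0\in I}ds\,d\tau\,e^{-h_*\ell}\ \mathbb E_I\!\left[e^{-p_*\ell^{(m)}};\ \text{(D3) holds for $m$ steps},\ 0\in I^{(m)}\right].$$

Here $I^{(m)}=(s^{(m)},\tau^{(m)})$ is the interval reached after $m$ steps, and $\ell^{(m)}$ is its length.

We estimate $\Pi_m$ by the cyclic-shift argument [15]. Take independent steps $(X_j,Y_j)$, $j=0,\dots,m$, and put

$$o_j=-\sum_{i<j}(X_i+Y_i)-X_j^+-Y_j^+ .$$

The event $\{|\sum_jX_j|\le1,\ |\sum_jY_j|\le1\}$ has probability at least $1/[K(m+1)]$. On this event, shift the labels cyclically so that a minimizer of $o_j$ becomes step $0$. After the shift, $o_j\ge o_0-2$ for all $j$. By cyclic symmetry, the event $R$ that both sums are so bounded and these inequalities hold satisfies

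$$\mathbb P(R)\ge\frac1{K(m+1)^2}.$$

On $R$, choose $\theta,\theta'\in[2,3]$. Start from $I=(-X_0^--\theta,\ Y_0^-+\theta')$ and perform steps $1,\dots,m$. The overlap at step $j$ is $o_j-o_0+\theta+\theta'>0$, so (D3) holds. The endpoints of $I^{(m)}$ lie within $1$ of $-X_0^+-\theta$ and $Y_0^++\theta'$, so $0\in I^{(m)}$.

Average over $\theta,\theta'$, and change variables from them to $s,\tau$. For given $I$ and $I^{(m)}$, each of $X_0$ and $Y_0$ is confined to a set of length at most $4$. On these sets,

$$P(X_0)\le Ke^{h_*s+p_*s^{(m)}},\qquad P(Y_0)\le Ke^{-h_*\tau-p_*\tau^{(m)}}.$$

Integrating over $X_0$ and $Y_0$ gives $\mathbb P(R)\le K\Pi_m$. Thus $-d_r\ge\lambda^{2r}/(Kr^2)$ for $r\ge2$. Together with $d_1=-2x$, this completes the proof of (11).
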